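\documentclass{amsart}
\usepackage{amssymb,amscd,hyperref}

\newcommand{\op}{\mathcal}
\newcommand{\cat}{\mathsf}
\newcommand{\B}{\cat B}
\newcommand{\E}{\cat E}
\newcommand{\F}{\cat F}
\newcommand{\K}{\cat K}
\newcommand{\V}{\cat V}
\newcommand{\Gr}{\cat{Gr}}
\newcommand{\Spc}{\cat{Spc}}
\newcommand{\R}{\mathbb R}
\newcommand{\ul}{\underline}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
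\theoremstyle{remark}
\newtheorem*{question}{Question}

\title{Configuration spaces of products of singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the configuration spaces of a product of locally conical spaces
form the derived Boardman--Vogt tensor product of those of the factors, as right
modules over operads of disjoint charts, and that these operads are themselves
additive. No manifold structure, smoothness, or framing is required. We deduce
additivity for constructible algebras on topological stratified spaces.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{configuration spaces} of a Hausdorff space $X$ are the open subspaces
\[\Conf_k(X)\subseteq X^k\]
of tuples with distinct entries. Their behavior under Cartesian products is not
obvious, since distinct points of $X\times Y$ may agree in one coordinate. This
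paper concerns the following problem.

\begin{question}
What must one know about the configuration spaces of $X$ and of $Y$ in order to
find those of $X\times Y$?
\end{question}

\subsection{Products of manifolds}
Dwyer, Hess, and Knudsen gave an answer for parallelizable manifolds. The
configuration spaces of such a manifold $M$ assemble into a right module
$\op C_M$ over a little cubes operad, and $\op C_{M\times N}$ is the derived
Boardman--Vogt tensor product of $\op C_M$ and $\op C_N$ \cite[1.1]{DHK}. Their
proof combines a local input, the additivity theorem of Dunn and Brinkmeier
\cite{Dunn,Br}, with a local-to-global argument. For other structure groups,
their conclusion is conditional on an additivity conjecture for skew little
cubes \cite[4.18, 5.7]{DHK}.

We show that a refinement of the local-to-global argument \emph{proves} derived
additivity, so that no local input is needed. Since the argument uses very
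little about Euclidean space, it also applies in the presence of singularities.

\subsection{Cones and configuration modules}
Call a Hausdorff space \emph{locally conical} if each of its points is the vertex
of an open subset homeomorphic to the open cone on a compact space. Topological
manifolds, locally finite simplicial complexes, and Siebenmann's CS sets
\cite{Si} are examples. If $X$ is modeled on a collection $\B$ of cones, then
tuples of open embeddings of cones with disjoint images form a colored operad
$\op O_\B$ and a right module $\op C_X$. A product $X\times Y$ is modeled on
products of cones and products of embeddings, just as a little $(m+n)$-cube is
the product of a little $m$-cube and a little $n$-cube.

\begin{theorem}\label{thm:intro}
Let $X$ and $Y$ be locally conical spaces, modeled on $\B$ and $\B'$. Taking
products of charts induces equivalences
\[\op O_\B\otimes\op O_{\B'}\simeq\op O_{\B\times\B'}
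\qquad\text{and}\qquad
\op C_X\otimes\op C_Y\simeq\op C_{X\times Y}\]
of $\infty$-operads and of right modules, respectively.
\end{theorem}

All tensor products here are derived. The module $\op C_{X\times Y}$ determines
the spaces $\Conf_k(X\times Y)$ with their symmetric group actions. By base
change, it also determines the module of all conical charts in $X\times Y$
(Proposition \ref{prop:recover}).

The precise statement, Theorem \ref{thm:main}, is more general. It holds for any
\emph{chart category}, which is roughly a category of local models that can be
shrunk to their centers. The charts may therefore be required to respect a
stratification or a tangential structure. In particular, we obtain the theorem of
\cite{DHK} for arbitrary structure groups, with the derived tensor product of
operads and without any conjectural hypothesis (Corollary \ref{cor:manifolds}).

\subsection{Grids and additivity}
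The main tool is a criterion for recognizing tensor products of unital
$\infty$-operads, Theorem \ref{thm:criterion}. Informally, a bifunctor that is an
equivalence on colors is a tensor product provided that each operation of arity
at least two factors through a nontrivial grid in a contractible space of ways.
In our setting, an operation is essentially a configuration of two or more points
in $X\times Y$. Small neighborhoods of its two projections form a nontrivial
grid, and these neighborhoods form a directed set.

\subsection{Constructible algebras}
Ginot conjectured that constructible factorization algebras on a product of
stratified spaces are constructible factorization algebras on one factor with
values in those on the other \cite[\S6.1]{Gi}. Our methods prove this statement,
for algebras given on basic open sets, in the topological category.

\begin{theorem}\label{thm:intro fact}
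Let $X$ and $Y$ be CS spaces and $\V$ any symmetric monoidal $\infty$-category.
Restriction to products of basic open sets is an equivalence
\[\Fact(X\times Y;\V)\simeq\Fact\big(X;\Fact(Y;\V)\big).\]
\end{theorem}

See Section \ref{sec:fact} for the definitions. The links of $X$ and $Y$ may be
arbitrary compact spaces, and no good covers are assumed to exist.

\subsection{Future directions}
We leave the following questions open.
\begin{itemize}
\item \emph{Point-set additivity.} The conjecture \cite[4.18]{DHK} concerns the
underived tensor product of operads, which we do not study. For which chart
categories does it agree with the derived one?
\item \emph{Necessity.} Does every tensor product of unital $\infty$-operads
satisfy the condition of Theorem \ref{thm:criterion}? If so, its spaces of
operations could be computed by induction on arity.
\item \emph{Homology.} Can the K\"unneth theorem of \cite{HK} be made effective
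for products of graphs?
\end{itemize}

\subsection{Relation to previous work}
For manifolds, derived additivity is due to Lurie \cite[5.1.2.2, \S5.4.2]{HA};
see also \cite[\S2.2]{KK}. Szczesny \cite{Sz} proved point-set additivity for
framed little disks, a close substitute for the conjecture of \cite{DHK}. Boavida
de Brito and Weiss \cite{BW} proved a product theorem for configuration
categories of topological manifolds. For general spaces, Wiltshire-Gordon
\cite{WG} decomposes $\Conf_k(X\times Y)$ in terms of different data, the
graphical configuration spaces of the factors.

The closest results in the singular setting are those of Carmona and \v Svraka
\cite{CS}, who prove additivity for generalized Swiss-cheese operads and Ginot's
conjecture for manifolds with corners. They announce an extension to conically
smooth spaces by \v Svraka, whose thesis is cited for additivity in \cite{SSS}.
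We have not seen that thesis, and we claim no novelty for the conically smooth
case of Theorem \ref{thm:intro fact}. The contributions here are the recognition
criterion and the additivity of operads and configuration modules for all chart
categories. These cover singular spaces with no conically smooth structure, such
as the cone on a closed non-smoothable manifold.

Several ideas are borrowed. The passage from operads to modules follows
\cite[\S5]{DHK}, and our grids are close to the boxes of \cite{BW}. Testing on
algebras in spaces by right Kan extension, with the Seifert--van Kampen theorem
as geometric input, follows Lurie \cite{HA} and Harpaz \cite{Ha}; we replace
their wreath products by an induction on arity. The shrinking argument goes back
to \cite[4.8]{May}, and the path model for structured charts is in the spirit of
\cite{An}. For conically smooth spaces, versions of Proposition
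\ref{prop:localization} are in \cite{AFT,KSW}.

\section{Operadic reminders}

We use the language of \cite{HTT,HA}. Limits, colimits, and Kan extensions are
homotopy invariant, and $\Spc$ is the $\infty$-category of spaces. \emph{Operad}
means colored $\infty$-operad. Topological categories and operads are identified
with their nerves.

\subsection{Operads and modules}
For an operad $\op O$, an object of $\op O^\otimes$ is a finite family
$b=(B_i)_{i\in I}$ of colors. A morphism covers a partially defined map of index
sets, and it is \emph{active} if this map is defined everywhere. For
$S\subseteq I$, the inert morphism $b\to b|_S$ identifies
$\op O^\otimes(b|_S,-)$ with the subfunctor of $\op O^\otimes(b,-)$ of morphisms
whose domain of definition lies in $S$. The operad is \emph{unital} if its spaces
of nullary operations are contractible, that is, if the empty family is initial.

We write $\ul{\op O}$ for the $\infty$-category of colors and unary operations,
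and $\F(\op O)\subseteq\op O^\otimes$ for the subcategory of active morphisms. A
\emph{right module} is a presheaf of spaces on $\F(\op O)$. For topological
operads, this is the homotopy theory of modules used in \cite{DHK}; see
\cite[4.2.4.4]{HTT}.

If $M$ is a presheaf and $S$ a covariant functor on an $\infty$-category
$\cat G$, their coend $M\otimes_{\cat G}S$ is the colimit of $M$ over the
elements of $S$, or equally of $S$ over the elements of $M$. It preserves
colimits in each variable, and $\cat G(-,\delta)\otimes_{\cat G}S\simeq S(\delta)$.

\subsection{The Boardman--Vogt tensor product}
A \emph{bifunctor} $\mu\colon\op O^\otimes\times\op P^\otimes\to\op Q^\otimes$ is
a functor that covers the product of index sets and sends pairs of inert
morphisms to inert morphisms. The universal bifunctor defines
$\op O\otimes\op P$, and
$\Alg_{\op O\otimes\op P}(\V)\simeq\Alg_{\op O}(\Alg_{\op P}(\V))$, where
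algebras are tensored pointwise \cite[\S2.2.5, \S3.2.4]{HA}. As in \cite{DHK},
the tensor product of an $\op O$-module and a $\op P$-module is the left Kan
extension
\[M\otimes N:=\mu_!(M\boxtimes N),\qquad (M\boxtimes N)(b,c)=M(b)\times N(c),\]
along $\F(\op O)\times\F(\op P)\to\F(\op O\otimes\op P)$. It preserves colimits
in each variable, and it sends the modules represented by $b$ and $c$ to the one
represented by $\mu(b,c)$.

For a set $W$ of unary operations, $\op O[W^{-1}]$ denotes the localization,
whose algebras are the $\op O$-algebras inverting $W$.

\subsection{Algebras in spaces}\label{sec:segal}
Let $r\in\{1,2\}$, and set $\K=\prod_{a=1}^r\op O_a^\otimes$ and
$\ul\K=\prod_a\ul{\op O}_a$. An object $\gamma\in\K$ has index sets
$I_1,\dots,I_r$, and we put $I_\gamma=\prod_aI_a$. A tuple $S$ of subsets
$S_a\subseteq I_a$ determines an inert morphism $\gamma\to\gamma|_S$. In
particular, each $i\in I_\gamma$ determines an object $\gamma|_i\in\ul\K$. A
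functor $F\colon\K\to\Spc$ is \emph{Segal} if
\[F(\gamma)\longrightarrow\prod_{i\in I_\gamma}F(\gamma|_i)\]
is an equivalence for every $\gamma$. Applying \cite[2.4.2.5]{HA} in each
variable identifies Segal functors with algebras in $(\Spc,\times)$ over
$\bigotimes_a\op O_a$. The following fact is well known.

\begin{lemma}\label{lem:detect}
An essentially surjective map of operads $\varphi\colon\op T\to\op Q$ is an
equivalence if $\varphi^*\colon\Alg_{\op Q}(\Spc)\to\Alg_{\op T}(\Spc)$ is.
\end{lemma}
\begin{proof}
Fix colors $t_1,\dots,t_k$ of $\op T$. By \cite[\S3.1.3]{HA}, the free algebra on
one generator of each color $t_i$ has value
\[\coprod_{n_1,\dots,n_k\geq0}
\op T(t_1^{n_1},\dots,t_k^{n_k};t)_{h(\Sigma_{n_1}\times\dots\times\Sigma_{n_k})}\]
at a color $t$. The left adjoint of $\varphi^*$ carries it to the corresponding
free $\op Q$-algebra, and the unit of the adjunction is induced by $\varphi$ on
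each summand. The unit is an equivalence. Taking all $n_i=1$, we see that
$\varphi$ is an equivalence on spaces of operations.
\end{proof}

\section{Recognizing tensor products}

We retain the notation of Section \ref{sec:segal}. The operads $\op O_a$ and
$\op Q$ are unital, and $\mu\colon\K\to\op Q^\otimes$ is a map of operads if
$r=1$ and a bifunctor if $r=2$. The case $r=1$ is needed only in Section
\ref{sec:fact}. We write $\ul\mu\colon\ul\K\to\ul{\op Q}$ for the functor on
colors, and $\K^\act=\prod_a\F(\op O_a)$ for the subcategory of active morphisms.

\subsection{Grids}

\begin{definition}
A \emph{grid} is an object $\gamma\in\K$ with $|I_\gamma|\geq2$. The subcategory
$\Gr\subseteq\K^\act$ consists of the grids and the morphisms that are surjective
on each of the $r$ index sets. Let $q\in\op Q^\otimes$ have index set $K$. An
active morphism $q\to\mu\gamma$ is \emph{spanning} if each composite
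$K\to I_\gamma\to I_a$ is surjective. We write $S_q(\gamma)$ for the space of
spanning morphisms.
\end{definition}

Thus $S_q$ is a functor on $\Gr$, and composition gives a map
\begin{equation}\label{eq:grid}
\K^\act(-,\delta)\otimes_\Gr S_q\longrightarrow\F(\op Q)(q,\mu\delta)
\end{equation}
for every $\delta\in\K$.

\begin{theorem}\label{thm:criterion}
Let $W$ be a set of morphisms of $\ul\K$ inverted by $\mu$. Suppose that
\begin{enumerate}
\item $\ul\mu$ is essentially surjective, and the counit
$\ul\mu^*\ul\mu_*F\to F$ is an equivalence for every $F\colon\ul\K\to\Spc$
inverting $W$; and
\item the map \eqref{eq:grid} is an equivalence for all $\delta$ and all $q$ with
$|K|\geq2$.
\end{enumerate}
Then $\mu$ induces an equivalence $(\bigotimes_a\op O_a)[W^{-1}]\simeq\op Q$.
\end{theorem}

Condition (1) holds, with $W$ empty, whenever $\ul\mu$ is an equivalence. The
proof of the theorem is given in Section \ref{sec:criterion proof}.

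\subsection{Boundaries}
Write $h^\gamma=\K(\gamma,-)$, and let $\partial h^\gamma\subseteq h^\gamma$ be
the subfunctor of morphisms that are not active. Call a tuple $S$ of subsets
\emph{proper} if $S\neq(I_1,\dots,I_r)$. Then
\begin{equation}\label{eq:boundary}
\partial h^\gamma\simeq\colim_{S\text{ proper}}h^{\gamma|_S}.
\end{equation}
Indeed, a non-active morphism lies in the subfunctor $h^{\gamma|_S}$ exactly when
$S$ contains its domain of definition, and the poset of such proper $S$ has a
least element. The same notation and formula apply to $\op Q^\otimes$.

\begin{lemma}\label{lem:boundary}
Let $F$ be Segal. If $|I_\gamma|=1$, then $\Map(\partial h^\gamma,F)$ is
contractible. If $|I_\gamma|\geq2$, then
$\Map(h^\gamma,F)\to\Map(\partial h^\gamma,F)$ is an equivalence.
\end{lemma}
\begin{proof}
By \eqref{eq:boundary}, $\Map(\partial h^\gamma,F)$ is the limit of
$F(\gamma|_S)$ over proper $S$. The Segal condition says that this diagram is
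right Kan extended from the discrete set of those $i\in I_\gamma$ that are proper
when viewed as tuples of singletons. Its limit is therefore the product of the
corresponding $F(\gamma|_i)$. No $i$ is proper in the first case, and every $i$
is proper in the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion proof}
Let $F\colon\K\to\Spc$ be a Segal functor inverting $W$. Its right Kan extension
is given by
\[\mu_*F(q)=\Map(\mu^*h^q,F).\]
We will show that $\mu_*F$ is Segal and that the counit $\mu^*\mu_*F\to F$ is an
equivalence. Let $K$ be the index set of $q$.

If $K$ is empty, then $\mu^*h^q$ is the terminal functor, by unitality. The
terminal functor is corepresented by the object of $\K$ whose index sets are all
empty, and $F$ is contractible there. Thus
\begin{equation}\label{eq:empty}
\mu_*F(\varnothing)\simeq\Map(*,F)\simeq*.
\end{equation}

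Suppose that $K$ is nonempty. Put $\cat G=\Gr$ if $|K|\geq2$, and
$\cat G=\ul\K$ if $|K|=1$. In either case, composition gives an equivalence
\begin{equation}\label{eq:active}
\K^\act(-,\delta)\otimes_{\cat G}S_q\simeq\F(\op Q)(q,\mu\delta).
\end{equation}
For $|K|\geq2$, this is hypothesis (2). For $|K|=1$, unitality gives
$\K^\act(-,\delta)\simeq\coprod_{i\in I_\delta}\ul\K(-,\delta|_i)$ on $\ul\K$.
The coend is then $\coprod_i\ul{\op Q}(q,\mu(\delta|_i))$, which is the right
side, again by unitality.

Let $\cat G_q$ be the $\infty$-category of pairs $(\gamma,\alpha)$ with
$\gamma\in\cat G$ and $\alpha\in S_q(\gamma)$, and let
$\beta\colon\gamma\to\delta$ be any morphism of $\K$. Since morphisms of
$\cat G$ are active and surjective on index sets, precomposing with one does not
change whether $\beta$ is active. Since $\alpha$ is spanning, $\mu(\beta)\alpha$
is active if and only if $\beta$ is. We therefore have a commuting square of
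functors on $\K$:
\begin{equation}\label{eq:pushout}
\begin{CD}
\colim_{\cat G_q^{\mathrm{op}}}\partial h^\gamma @>>>
\colim_{\cat G_q^{\mathrm{op}}}h^\gamma\\
@VVV @VVV\\
\mu^*\partial h^q @>>> \mu^*h^q.
\end{CD}
\end{equation}
After evaluation at $\delta$, both horizontal maps are inclusions of summands,
and the induced map of complementary summands is \eqref{eq:active}. Hence
\eqref{eq:pushout} is a pushout.

Suppose that $|K|\geq2$. By Lemma \ref{lem:boundary}, the functor $\Map(-,F)$
inverts the top map of \eqref{eq:pushout}, so it inverts the bottom map. Using
\eqref{eq:boundary} in $\op Q^\otimes$, we obtain
\[\mu_*F(q)\simeq\lim_{K'\subsetneq K}\mu_*F(q|_{K'}).\]
By \eqref{eq:empty} and induction on $|K|$, the diagram on the right is right Kan
extended from singletons, so its limit is $\prod_{k\in K}\mu_*F(q|_k)$. Thus
$\mu_*F$ is Segal.

Suppose that $|K|=1$. Now $\mu^*\partial h^q$ is terminal. By \eqref{eq:empty}
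and Lemma \ref{lem:boundary}, the functor $\Map(-,F)$ sends both left corners of
\eqref{eq:pushout} to contractible spaces. It therefore inverts the right map,
and
\[\mu_*F(q)\simeq\lim_{(\gamma,\alpha)\in\cat G_q}F(\gamma)
=\ul\mu_*(F|_{\ul\K})(q).\]
For $q=\mu\gamma$ with $\gamma\in\ul\K$, the counits for $\mu$ and for $\ul\mu$
are both given by evaluation at $(\gamma,\id)$. By hypothesis (1), the counit
$\mu^*\mu_*F\to F$ is an equivalence on $\ul\K$. Its source and target are Segal,
so it is an equivalence everywhere.

We have shown that $\mu^*$, as a functor from Segal functors on $\op Q^\otimes$
to Segal functors on $\K$ inverting $W$, has a right adjoint with invertible
counit. It is conservative because $\ul\mu$ is essentially surjective, so it is
an equivalence. Lemma \ref{lem:detect} completes the proof. \qed

\section{Charts and structured configuration spaces}

We now describe the geometric setting. Spaces of morphisms and of charts are
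compactly generated. The Hausdorff spaces being modeled are arbitrary, and their
products have the usual product topology.

\subsection{Chart categories}
Let $\B$ be a small topological category with a functor $B\mapsto|B|$ to
Hausdorff spaces and open embeddings.

\begin{definition}\label{def:space}
A \emph{$\B$-space} is a Hausdorff space $X$ with a continuous presheaf
$\B(-,X)$, whose points are called \emph{charts}, and an open embedding $|A|\to X$
for each chart $f\in\B(A,X)$, compatibly with precomposition. For open
$T\subseteq X$, write $\B(A,T)$ for the subspace of charts with image in $T$. We
require the following.
\begin{enumerate}
\item[(C1)] For each map $P\to\B(A,X)$ from a compact Hausdorff space, the
adjoint $P\times|A|\to X$ is continuous.
\item[(C2)] The images of charts form a basis of $X$.
\item[(C3)] Composition with any chart $g\in\B(B,X)$ is a weak equivalence
$\B(A,B)\to\B(A,\im g)$ for every $A$.
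\end{enumerate}
\end{definition}

\begin{definition}
We call $\B$ a \emph{chart category} if, for each object $B$, the presheaf
$\B(-,B)$ makes $|B|$ a $\B$-space, and there are a \emph{center} $o\in|B|$ and a
path $s\colon(0,1]\to\B(B,B)$ such that $s_1=\id$, each $s_t$ fixes $o$, and each
neighborhood of $o$ contains $\im s_t$ for all small $t$.
\end{definition}

The \emph{shrinking} $s$ extends to a contraction of $|B|$, so $|B|$ is
contractible and in particular connected. Open subsets and finite disjoint unions
of $\B$-spaces are $\B$-spaces. If $\B$ and $\B'$ are chart categories, then so
is $\B\times\B'$, with $|(B,C)|=|B|\times|C|$. The product of a $\B$-space and a
$\B'$-space is a $\B\times\B'$-space whose charts are the pairs of charts. All of
the axioms are checked factor by factor.

\begin{example}[Cones]\label{ex:cones}
For a compact Hausdorff space $L$, let $C(L)$ be obtained from $L\times[0,1)$ by
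collapsing $L\times\{0\}$ to a vertex; $C(\varnothing)$ is a point. Say that $X$
is \emph{modeled on} a set $\B$ of cones if every point of $X$, and of each
member of $\B$, is the vertex of an open subset homeomorphic to a member of $\B$.
A locally conical space is modeled on its own conical open subsets.

Take all open embeddings, with the compact-open topology, as morphisms and
charts. Radial scaling is a shrinking because $L$ is compact, and (C2) follows.
Local compactness gives (C1) and the continuity of composition. The map in (C3)
is a homeomorphism.
\end{example}

\begin{example}[Skew cubes]\label{ex:cubes}
Let $\rho\colon G\to GL(m)$ be a continuous homomorphism such that the path of
scalars $t\in(0,1]$ lifts to a path $g_t$ in $G$ with $g_1=e$. Take the single
object $(-1,1)^m$, with morphisms the $(v,g)\in\R^m\rtimes G$ for which
$x\mapsto\rho(g)x+v$ maps the cube into itself. The elements $(v,g_t)$ give (C2)
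and a shrinking, and the map in (C3) is a homeomorphism.
\end{example}

\begin{example}[Structured manifolds]\label{ex:manifolds}
Let $G\to GL(m)$ be a continuous homomorphism from a locally compact Hausdorff
group. Recall from \cite{An} and \cite[\S4.1]{DHK} that a $G$-framed embedding
consists of a smooth embedding, a map of $G$-frame bundles covering it, and a
homotopy from the derivative to the induced map of frames. Evaluation at the
origin is a weak equivalence from $\Emb^G(\R^m,M)$ to the $G$-frame bundle of $M$
\cite[4.7]{DHK}.

Let $\B_G$ have the single object $\R^m$, and set
$\B_G(\R^m,M)=\Emb^G(\R^m,M)$. The weak equivalence just recalled gives (C3).
Bundles over a Euclidean open set are trivial, so every such set is the image of
a chart, which gives (C2). The embeddings
\[s_t(x)=tx\big/\sqrt{1+(1-t)|x|^2},\]
with the identity in the $G$-coordinate and the homotopies
$u\mapsto Ds_{t+u(1-t)}$, form a shrinking. Thus $\B_G$ is a chart category, and
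$G$-framed manifolds are $\B_G$-spaces.
\end{example}

\begin{example}[General structures]\label{ex:structure}
Let $\Theta$ be a continuous presheaf on a chart category $\B$. The objects of
$\B_\Theta$ are the pairs $(B,\theta)$ with $\theta\in\Theta(B)$. A morphism
$(A,\eta)\to(B,\theta)$ is an $f\in\B(A,B)$ with a Moore path from $\eta$ to
$f^*\theta$. Paths are composed by pullback and concatenation. If $X$ is a
$\B$-space with a map $\xi\colon\B(-,X)\to\Theta$, a chart $(A,\eta)\to X$ is an
$f\in\B(A,X)$ with a Moore path from $\eta$ to $\xi(f)$.

All of these spaces are homotopy fibers over $\eta\in\Theta(A)$. This gives (C3),
and it shows that a morphism is an equivalence if its image in $\B$ is. Axioms
(C1) and (C2) are inherited. A shrinking is given by $s_t$ with the path
$u\mapsto s_{1-u}^*\theta$, $0\leq u\leq1-t$.
\end{example}

\subsection{Operads of charts}
Let $\B$ be a chart category, $X$ a $\B$-space, and $a=(A_k)_{k\in K}$ a finite
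family of objects. Define $\op C_X(a)\subseteq\prod_k\B(A_k,X)$ to be the
subspace of tuples with pairwise disjoint images. Viewing $\Conf_K(X)$ as an open
subset of the $\B^K$-space $X^K$, we have
\begin{equation}\label{eq:conf}
\op C_X(a)=\B^K\big(a,\Conf_K(X)\big).
\end{equation}
The spaces $\op O_\B(a;B):=\op C_{|B|}(a)$ form a unital operad with
$\ul{\op O}_\B=\B$, and $\op C_X$ is a right module over it. For a family $b$,
put $|b|=\coprod_i|B_i|$. Then $\op C_{|b|}$ is the module represented by $b$.

Example \ref{ex:cubes} yields the skew little cubes operad $\op C_m^G$ of
\cite{DHK}. Example \ref{ex:manifolds} yields the endomorphism operad of the
$G$-framed manifold $\R^m$, which we denote by $\op E_m^G$, and its module
$\op C_M^G$ of $G$-framed configurations.

If $(f_i)$ and $(g_j)$ are tuples of disjoint charts, then so is
$(f_i\times g_j)$. This rule defines a bifunctor and a natural transformation
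\[\mu\colon\op O_\B^\otimes\times\op O_{\B'}^\otimes\to\op O_{\B\times\B'}^\otimes,
\qquad\op C_X\boxtimes\op C_Y\to\mu^*\op C_{X\times Y}.\]

\section{Proof of the main result}

\subsection{Multi-locality}
We use the following form of the Seifert--van Kampen theorem \cite[A.3.1]{HA}.
If $p\mapsto E_p$ is a diagram of open subsets of a space $E$, indexed by a
poset, and $\{p:e\in E_p\}$ is weakly contractible for every $e\in E$, then
$\colim_pE_p\simeq E$. We call a poset \emph{directed} if it is nonempty and any
two elements have a lower bound. Directed posets are weakly contractible.

\begin{lemma}\label{lem:descent}
Let $Z$ be a $\B$-space, $A$ an object of $\B$, and $p\mapsto T_p$ a diagram of
open subsets of $Z$ indexed by a poset. If $\{p:f(o)\in T_p\}$ is directed for
each $f\in\B(A,Z)$, then $\colim_p\B(A,T_p)\simeq\B(A,Z)$.
\end{lemma}
\begin{proof}
For open $T\subseteq Z$, let $E(T)\subseteq\B(A,Z)$ be the open subspace of
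charts with $f(o)\in T$. The theorem just quoted applies to the $E(T_p)$, so it
suffices to show that $\B(A,T)\subseteq E(T)$ is a weak equivalence.

The deformation $f\mapsto fs_t$ preserves both subspaces. Given a map
$D^n\to E(T)$, axiom (C1) and the tube lemma provide a neighborhood of $o$ that
is sent into $T$ by every chart in the family. This neighborhood contains
$\im s_t$ for small $t$. Thus every map
$(D^n,\partial D^n)\to(E(T),\B(A,T))$ is homotopic, as a map of pairs, to a map
into $\B(A,T)$.
\end{proof}

Let $\varphi\colon\B\to\widetilde\B$ be a continuous functor of chart categories
that preserves underlying spaces and embeddings. A $\B$-space $Z$ \emph{refines}
a $\widetilde\B$-space $\widetilde Z$ if the two have the same underlying space
and we are given a map of presheaves
$\B(-,Z)\to\widetilde\B(\varphi-,\widetilde Z)$ preserving underlying embeddings.
We then have maps $\varphi\colon\op O_\B\to\op O_{\widetilde\B}$ and
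$\op C_Z\to\varphi^*\op C_{\widetilde Z}$.

\begin{lemma}\label{lem:compare}
If $\varphi$ is a weak equivalence on morphism spaces, then
$\op C_Z\simeq\varphi^*\op C_{\widetilde Z}$. In particular,
$\op O_\B\to\op O_{\widetilde\B}$ is an equivalence on spaces of operations.
\end{lemma}
\begin{proof}
The map $\B(A,T)\to\widetilde\B(\varphi A,T)$ is a weak equivalence when $T$ is
the image of a $\B$-chart, by (C3) on both sides. For any open $T$, the same
follows by applying Lemma \ref{lem:descent} on both sides to the poset of
$\B$-chart images in $T$. Now apply this conclusion to $\varphi^K$ and
$T=\Conf_K(Z)$, and use \eqref{eq:conf}.
\end{proof}

A \emph{patch} in $X$ is the union $U$ of the images of a tuple
$g\in\op C_X(b)$, where $b$ may be empty. These images are the components of $U$.
We will repeatedly use two facts.
\begin{enumerate}
\item[(P1)] Composition with $g$ is an equivalence
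$\F(\op O_\B)(-,b)\simeq\op C_U$. This is Lemma \ref{lem:compare} with
$\varphi=\id$, since $g$ exhibits $|b|$ as a refinement of $U$.
\item[(P2)] Every neighborhood of a finite set $S\subseteq X$ contains a patch
that contains $S$ and has exactly one point of $S$ in each component. This
follows from (C2) and the Hausdorff property.
\end{enumerate}

\begin{proposition}\label{prop:recover}
Let $X$ be a $\B$-space.
\begin{enumerate}
\item $\op C_X\simeq\colim_U\op C_U$, where $U$ ranges over the poset of patches.
\item If $X$ refines $\widetilde X$ along any $\varphi$ as above, then
$\varphi_!\op C_X\simeq\op C_{\widetilde X}$.
\item There is a $\Sigma_k$-equivariant equivalence
$\colim_{a\in(\B^k)^{\mathrm{op}}}\op C_X(a)\simeq\Conf_k(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), apply Lemma \ref{lem:descent} to the subsets
$\Conf_K(U)\subseteq\Conf_K(X)$, using (P2). The same argument shows that
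$\op C_{\widetilde X}\simeq\colim_U\op C_{\widetilde U}$, with $U$ still ranging
over the patches of $X$. This reduces (2) to the case of a patch, where both
sides are represented by $\varphi(b)$, by (P1).

For (3), let $Z$ be any $\B$-space, and let $U$ range over its chart images. Each
$U$ is contractible, and so is $\colim_A\B(A,U)$, by (C3). We obtain natural
equivalences
\[\colim_A\B(A,Z)\leftarrow\colim_U\colim_A\B(A,U)\to\colim_U*
\leftarrow\colim_UU\to Z.\]
Apply these to the $\B^k$-space $\Conf_k(X)$. Equivariance follows from
naturality.
\end{proof}

\subsection{Configuration modules}
Fix chart categories $\B$ and $\B'$, a $\B$-space $X$, and a $\B'$-space $Y$.
Grids and spanning morphisms now refer to the bifunctor $\mu$ given by products
of charts. The geometric input to the main theorem is the following formula.

\begin{proposition}\label{prop:grid}
For each family $q$ of at least two objects of $\B\times\B'$, composition of
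charts induces an equivalence
\[(\op C_X\boxtimes\op C_Y)\otimes_\Gr S_q\simeq\op C_{X\times Y}(q).\]
\end{proposition}

We first use it to prove the main theorem. By Example \ref{ex:cones}, Theorem
\ref{thm:intro} is a special case.

\begin{theorem}\label{thm:main}
The bifunctor $\mu$ exhibits $\op O_{\B\times\B'}$ as
$\op O_\B\otimes\op O_{\B'}$, and the natural map
\[\op C_X\otimes\op C_Y\longrightarrow\op C_{X\times Y}\]
is an equivalence of right modules over this operad.
\end{theorem}
\begin{proof}
We apply Theorem \ref{thm:criterion} with $W$ empty. The functor $\ul\mu$ is the
identity of $\B\times\B'$. For $\delta=(b,c)$, the map \eqref{eq:grid} is the map
of Proposition \ref{prop:grid} for the spaces $|b|$ and $|c|$, since
$|b|\times|c|=|\mu\delta|$. This proves the first claim.

For the second, let $U$ and $V$ range over the patches of $X$ and $Y$. The map in
question factors as a chain of equivalences
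\[\op C_X\otimes\op C_Y\simeq\colim_{U,V}\op C_U\otimes\op C_V
\simeq\colim_{U,V}\op C_{U\times V}\simeq\op C_{X\times Y}.\]
The first comes from Proposition \ref{prop:recover}(1). The second comes from
(P1): if $\op C_U$ and $\op C_V$ are represented by $b$ and $c$, then both
$\op C_U\otimes\op C_V$ and $\op C_{U\times V}$ are represented by $\mu(b,c)$.
The third is Lemma \ref{lem:descent} for the subsets $\Conf_K(U\times V)$, whose
hypothesis follows by applying (P2) to the two projections of a configuration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grid}]
Let $\cat P$ be the set of pairs $(U,V)$ of patches in $X$ and $Y$ such that
$U\times V$ has at least two components. Declare $(U,V)\leq(U',V')$ if
$U\subseteq U'$, $V\subseteq V'$, and both inclusions are surjective on
components.

Let $\Conf^s_I(U)$ be the open set of configurations in $U$ that meet every
component. Let $\Conf_K^s(U,V)$ be the open set of configurations in $U\times V$
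whose projections meet every component of $U$ and of $V$. Substituting these sets
in \eqref{eq:conf} defines subspaces
\[\op C_U^s(b)\subseteq\op C_U(b),\qquad\op C_V^s(c)\subseteq\op C_V(c),\qquad
\op C^s_{U,V}(q)\subseteq\op C_{U\times V}(q).\]
Since the models are connected, each is a union of components, specified by the
same condition on the images of the charts. All three are functorial in
$(U,V)\in\cat P$, and $\op C_U^s\boxtimes\op C_V^s$ is a presheaf on $\Gr$. We
obtain a commuting square
\[\begin{CD}
\colim_{\cat P}\,(\op C^s_U\boxtimes\op C^s_V)\otimes_\Gr S_q @>>>
\colim_{\cat P}\op C^s_{U,V}(q)\\
@VVV @VVV\\
(\op C_X\boxtimes\op C_Y)\otimes_\Gr S_q @>>> \op C_{X\times Y}(q).
\end{CD}\]
We show that the top, left, and right maps are equivalences.

For the top map, fix $(U,V)$, and present these patches by tuples of charts with
sources $b$ and $c$. Then $\delta=(b,c)$ is a grid. By (P1), these charts
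identify $\op C^s_U\boxtimes\op C^s_V$ with $\Gr(-,\delta)$ and
$\op C^s_{U,V}(q)$ with $S_q(\delta)$. The map at $(U,V)$ is thus the equivalence
$\Gr(-,\delta)\otimes_\Gr S_q\simeq S_q(\delta)$.

For the vertical maps, let $S\subseteq X$ and $T\subseteq Y$ be finite sets with
$|S\times T|\geq2$. Let $\cat P_{S,T}\subseteq\cat P$ consist of the pairs with
$S\subseteq U$ and $T\subseteq V$ such that every component of $U$ meets $S$ and
every component of $V$ meets $T$. We claim that this poset is directed. Given
finitely many of its elements, (P2) provides smaller patches $U_0\supseteq S$ and
$V_0\supseteq T$ with one of the given points in each component. The product
$U_0\times V_0$ has $|S\times T|\geq2$ components. The inclusions into the given
patches are surjective on components, since each of those components meets $S$ or
$T$. This proves the claim.

Let $\gamma$ be a grid with index sets $I$ and $J$. A point of
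$\Conf_I(X)\times\Conf_J(Y)$ determines sets $S$ and $T$ with
$|S\times T|=|I_\gamma|\geq2$, and it lies in $\Conf^s_I(U)\times\Conf_J^s(V)$
exactly when $(U,V)\in\cat P_{S,T}$. Lemma \ref{lem:descent}, for the chart
category $\B^I\times(\B')^J$, gives
\[\colim_{\cat P}\,(\op C^s_U\boxtimes\op C^s_V)(\gamma)\simeq
(\op C_X\boxtimes\op C_Y)(\gamma).\]
Coends preserve colimits, so the left map is an equivalence.

Finally, the projections $S$ and $T$ of a point of $\Conf_K(X\times Y)$ satisfy
$|S\times T|\geq|K|\geq2$. This point lies in $\Conf_K^s(U,V)$ exactly when
$(U,V)\in\cat P_{S,T}$. By Lemma \ref{lem:descent}, the right map is an
equivalence.
\end{proof}

\begin{corollary}\label{cor:manifolds}
Let $G\to GL(m)$ and $H\to GL(n)$ be continuous homomorphisms from locally
compact Hausdorff groups, $M$ a $G$-framed manifold, and $N$ an $H$-framed
manifold. Then
\[\op E_m^G\otimes\op E_n^H\simeq\op E_{m+n}^{G\times H}\qquad\text{and}\qquad
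\op C_M^G\otimes\op C_N^H\simeq\op C_{M\times N}^{G\times H}.\]
If the scalars lift to $G$ and $H$ as in Example \ref{ex:cubes}, then also
$\op C_m^G\otimes\op C_n^H\simeq\op C_{m+n}^{G\times H}$.
\end{corollary}
\begin{proof}
The product functor $\B_G\times\B_H\to\B_{G\times H}$ is a weak equivalence on
morphisms, since evaluation at the origin identifies both sides with $G\times H$
up to homotopy. The first two claims follow from Theorem \ref{thm:main} and Lemma
\ref{lem:compare}. The last is a case of Theorem \ref{thm:main}, since the
product of the skew cube categories of $G$ and $H$ is that of $G\times H$.
\end{proof}

When $G$ and $H$ are the groups of positive diagonal matrices, this recovers
\cite[1.1]{DHK}. Dunn's theorem is then needed only to replace the derived tensor
product of operads with the point-set one.

\section{Constructible algebras}\label{sec:fact}

We conclude by applying the main theorem to stratified spaces.

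\subsection{CS spaces}
Let $X$ be a Hausdorff space partitioned into strata $X_p$, indexed by a poset,
such that each union $\bigcup_{p'\geq p}X_{p'}$ is open. An open set $U$ is
\emph{basic} if there is a homeomorphism $U\cong\R^i\times C(L)$, with $L$
compact, under which $\R^i\times\{\text{vertex}\}$ lies in a stratum $X_p$, while
the stratum of every other point is larger than $p$ and depends only on its
$L$-coordinate. Then $p$ is the least stratum meeting $U$, and we call
$U\cap X_p$ the \emph{core} of $U$.

We call $X$ a \emph{CS space} if every point lies in the core of a basic open
set; compare \cite{Si}. A \emph{full basis} is a collection $\op U$ of basic open
sets such that every point lies in the cores of arbitrarily small members. The
collection of all basic open sets is a full basis. The product $C(L)\times C(L')$
is the cone on the join of $L$ and $L'$, compatibly with radial scaling. Hence a
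product $\op U\times\op V$ of full bases is a full basis for the product
stratification.

Let $\op D(\op U)$ be the operad with set of colors $\op U$, having one operation
$(U_1,\dots,U_k)\to U$ if the $U_i$ are disjoint subsets of $U$ and none
otherwise. Let $W$ be the set of inclusions that carry core into core. We write
$\Fact(\op U;\V)\subseteq\Alg_{\op D(\op U)}(\V)$ for the full subcategory of
\emph{constructible} algebras, those inverting $W$. It is symmetric monoidal
under the pointwise tensor product. When $\op U$ contains all basic open sets, we
denote it by $\Fact(X;\V)$. For conically smooth spaces with enough good disks,
constructible algebras on disks are equivalent to constructible factorization
algebras defined by Weiss descent \cite{KSW}. We do not pursue that comparison in
greater generality.

Theorem \ref{thm:intro fact} is a case of the following statement.

\begin{theorem}\label{thm:fact}
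Let $\op U$, $\op V$, and $\op W\supseteq\op U\times\op V$ be full bases of CS
spaces $X$, $Y$, and $X\times Y$. For every symmetric monoidal $\infty$-category
$\V$, restriction is an equivalence
\[\Fact(\op W;\V)\simeq\Fact\big(\op U;\Fact(\op V;\V)\big).\]
\end{theorem}

\subsection{Localization}
Let $\E$ be a chart category whose objects are the members of $\op U$, with
$|U|=U$ and centers in the cores. Suppose that $\E$ contains the poset $\op U$,
acting by inclusions, and that $X$ is an $\E$-space with compatible charts
lifting the inclusions $U\subseteq X$. We say that $\E$ is \emph{adapted} to
$\op U$ if, in addition,
\begin{enumerate}
\item[(a)] charts in $X$ preserve strata;
\item[(b)] each $\E(A,X)$ is weakly contractible; and
\item[(c)] the members of $W$ are equivalences in $\E$.
\end{enumerate}

\begin{lemma}\label{lem:adapted}
Every full basis $\op U$ has an adapted chart category $\E(\op U)$.
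\end{lemma}
\begin{proof}
Let $\B$ have objects $\op U$, and take stratum-preserving open embeddings as
morphisms and as charts in $X$. As in Example \ref{ex:cones}, this is a chart
category, with shrinkings given by shrinking $\R^i$ and $C(L)$ simultaneously.
Apply Example \ref{ex:structure} with $\Theta=\B(-,X)$ and $\xi=\id$. Let
$\E(\op U)\subseteq\B_\Theta$ be the full subcategory on the pairs
$(U,U\subseteq X)$. Inclusions, equipped with paths of length zero, are morphisms
and charts, so (C2) persists. Condition (a) is clear, and (b) holds because
$\E(\op U)(A,X)$ is a based path space.

For (c), it suffices to show that any $f\in\B(A,B)$ taking the center of $A$ into
the core of $B$ is an equivalence in $\B$. After a translation of $B$ in the
$\R^i$-direction, which is homotopic to the identity, we may assume that $f$
preserves centers. For small $t$, we have $\im s_t\subseteq\im f$, so $s_t=fh$
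for a center-preserving $h\in\B(B,A)$. Thus $fh\simeq\id$. The same argument
gives $h$ a right homotopy inverse, so $h$ and $f$ are equivalences.
\end{proof}

\begin{proposition}\label{prop:localization}
If $\E$ is adapted to $\op U$, then the evident map $\op D(\op U)\to\op O_\E$
induces an equivalence $\op D(\op U)[W^{-1}]\simeq\op O_\E$.
\end{proposition}
\begin{proof}
We check the hypotheses of Theorem \ref{thm:criterion} with $r=1$.

For (1), the functor $\op U\to\E$ is bijective on objects. Fix $A\in\op U$ with
core in $X_p$, and let $\op U_p\subseteq\op U$ be the subposet of sets with core
in $X_p$. Let $H$ be the functor $\E(A,-)$ on $\op U$. By (C3), $H(U)$ is
naturally equivalent to the space of charts $A\to X$ with image in $U$.

By (a), every chart $A\to X$ takes the center into $X_p$. Lemma \ref{lem:descent}
and fullness therefore give
\[\colim_{U\in\op U_p,\ U\subseteq T}H(U)\simeq\E(A,T)\]
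for every open $T\subseteq X$. Taking $T\in\op U$ shows that $H$ is left Kan
extended from $\op U_p$. Taking $T=X$ shows, by (b), that the $\infty$-category
of elements of $H|_{\op U_p}$ is weakly contractible.

For $F\colon\op U\to\Spc$, it follows that $\ul\mu_*F(A)=\Map(H,F)$ is the limit
of $F$ over this weakly contractible $\infty$-category. Every inclusion in
$\op U_p$ belongs to $W$. Hence, if $F$ inverts $W$, the projection from this
limit to the value $F(A)$ at $(A,\id)$ is an equivalence. This projection is the
counit.

For (2), fix $\delta$ and $q$ with $|K|\geq2$. The source of \eqref{eq:grid} is
the colimit of $S_q(\gamma)$ over grids $\gamma$ equipped with an active morphism
to $\delta$. This indexing category is equivalent to the poset of open sets
$U\subseteq|\delta|$ that are disjoint unions of finitely many, and at least two,
members of $\op U$, ordered by inclusions surjective on components. By (P1), we
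have $S_q(\gamma)\simeq\op C_U^s(q)$, naturally in $U$. For a configuration of at
least two points in $|\delta|$, the poset of those $U$ for which it lies in
$\Conf^s_K(U)$ is directed, because $\op U$ is a basis. Lemma \ref{lem:descent}
identifies the colimit with $\op C_{|\delta|}(q)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fact}}
The operad $\op O_{\E(\op U\times\op V)}$ is a full suboperad of
$\op O_{\E(\op W)}$. By fullness of $\op U\times\op V$ and (c), it contains every
color up to equivalence. Proposition \ref{prop:localization} then shows that
restriction gives $\Fact(\op W;\V)\simeq\Fact(\op U\times\op V;\V)$.

The chart category $\E(\op U)\times\E(\op V)$ is also adapted to
$\op U\times\op V$, as one checks factor by factor. Proposition
\ref{prop:localization} and Theorem \ref{thm:main} give
\begin{align*}
\Fact(\op U\times\op V;\V)&\simeq\Alg_{\op O_{\E(\op U)\times\E(\op V)}}(\V)\\
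&\simeq\Alg_{\op O_{\E(\op U)}}\big(\Alg_{\op O_{\E(\op V)}}(\V)\big)\\
&\simeq\Fact\big(\op U;\Fact(\op V;\V)\big).
\end{align*}
The last step uses that restriction of algebras is symmetric monoidal. The
composite is restriction along the product bifunctor, because the maps from the
operads $\op D$ to the operads of charts commute with taking products. \qed

\begin{thebibliography}{DHK}

\bibitem[An]{An} R. Andrade, \emph{From manifolds to invariants of
$E_n$-algebras}, Ph.D. thesis, MIT, 2010.

\bibitem[AFT]{AFT} D. Ayala, J. Francis, and H. L. Tanaka, \emph{Factorization
homology of stratified spaces}, Selecta Math. \textbf{23} (2017).

\bibitem[BW]{BW} P. Boavida de Brito and M. Weiss, \emph{The configuration
category of a product}, arXiv:1701.06987.

\bibitem[Br]{Br} M. Brinkmeier, \emph{On operads}, Ph.D. thesis, Universit\"at
Osnabr\"uck.

\bibitem[CS]{CS} V. Carmona and A. \v Svraka, \emph{Additivity of constructible
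factorization algebras over manifolds with corners}, arXiv:2510.26504.

\bibitem[Du]{Dunn} G. Dunn, \emph{Tensor product of operads and iterated loop
spaces}, J. Pure Appl. Algebra \textbf{50} (1988).

\bibitem[DHK]{DHK} W. Dwyer, K. Hess, and B. Knudsen, \emph{Configuration spaces
of products}, arXiv:1710.05093.

\bibitem[Gi]{Gi} G. Ginot, \emph{Notes on factorization algebras, factorization
homology and applications}, in Mathematical Aspects of Quantum Field Theories,
Springer, 2015.

\bibitem[Ha]{Ha} Y. Harpaz, \emph{Little cube algebras and factorization
homology}, lecture notes.

\bibitem[HK]{HK} K. Hess and B. Knudsen, \emph{A K\"unneth theorem for
configuration spaces}, arXiv:1810.02249.

\bibitem[KSW]{KSW} E. Karlsson, C. Scheimbauer, and T. Walde, \emph{Assembly of
constructible factorization algebras}, arXiv:2403.19472.

\bibitem[KK]{KK} M. Krannich and A. Kupers, \emph{Pontryagin--Weiss classes and a
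rational decomposition of spaces of homeomorphisms}, arXiv:2504.20265.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University
Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Ma]{May} J. P. May, \emph{The Geometry of Iterated Loop Spaces}, Lecture
Notes in Math. 271, Springer, 1972.

\bibitem[SSS]{SSS} C. Scheimbauer, P. Steffens, and W. Stewart, \emph{On
dualizability and invertibility in the higher Morita category},
arXiv:2607.16953.

\bibitem[Si]{Si} L. Siebenmann, \emph{Deformation of homeomorphisms on stratified
sets}, Comment. Math. Helv. \textbf{47} (1972).

\bibitem[Sz]{Sz} B. Szczesny, \emph{Equivariant framed little disk operads are
additive}, arXiv:2410.20235.

\bibitem[WG]{WG} J. Wiltshire-Gordon, \emph{Configuration space in a product},
arXiv:1808.08894.

\end{thebibliography}

\end{document}
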